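\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}

\title{Gaussian fluctuations of the Held--Karp bound:\\
uniform points in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Held--Karp bound is the value of the standard linear programming
relaxation of the travelling salesman problem. We show that it is
asymptotically normal on random points in every dimension $d\ge2$. If $H_n$
is its value on $n$ independent uniform points of $[0,1]^d$, then
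\[
\frac{H_n-\E H_n}{\sqrt{\Var(H_n)}}\Longrightarrow N(0,1),
\qquad
\Var(H_n)\sim\tau_d^2\,n^{1-2/d},
\]
where $\tau_d>0$.

The argument uses the fractional extreme points of the program to build a
small cluster of points whose cost is strictly convex in a suitable sense. If
two nearly optimal solutions disagreed at many copies of this cluster, their
average could be improved by an amount proportional to the volume. It follows
that the centered bound is close, on the scale of its fluctuations, to a sum
of independent terms.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The travelling salesman problem asks for the shortest closed tour through a
finite set of points. Its standard relaxation \cite{DFJ54,HK70} allows edges
to be used fractionally and requires every cut to be crossed with total weight
at least two. The optimal value, called the Held--Karp bound, is computable in
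polynomial time. It is the usual substitute for the optimal tour length in
large experiments \cite{JMR96}. We determine how it fluctuates when the points
are random.

The leading order is classical. Beardwood, Halton, and Hammersley \cite{BHH59}
proved that the shortest tour through $n$ uniform points of the cube has length
asymptotic to a constant times $n^{1-1/d}$. Goemans and Bertsimas \cite{GB91}
proved the same for the Held--Karp bound, and Frieze and Pegden \cite{FP17}
showed that the two constants differ. There are also strong concentration
inequalities for functionals of this kind; see \cite{RT89,Ste97,Yuk98} and the
recent paper \cite{DMT26}.

Asymptotic normality for the tour and its relatives is a long-standing problem
\cite{Ste97,Yuk98}. It is known for graphs defined by local rules \cite{AB93}
and for the minimal spanning tree \cite{Ale96,KL96}. The general theorems of
\cite{PY01} require the cost of adding one point to stabilize, that is, to be
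essentially determined by nearby points. This is hard to verify for an optimum
under global constraints. For problems with independent edge costs, central
limit theorems appear in \cite{Cao21,Mor26}.

In the plane, Su \cite{Su26} recently proved that the variance of the optimal
tour length converges to a positive constant. The plane is special for
arguments that cut the domain into pieces. At unit density, joining solutions
across an interface in a cube of side $L$ costs about $L^{d-1}$, whereas the
fluctuations have order $L^{d/2}$. For $d\ge3$ the joining cost is much the
larger of the two.

Here we prove the central limit theorem for the Held--Karp bound, with exact
variance asymptotics, in all dimensions $d\ge2$. We know of no earlier limit
law for this functional. The proof needs the feasible set to be convex, so it
does not apply to the tour length itself. It gives no rate of convergence.

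Two ideas in the proof have well-known precedents. Isolated copies of a fixed
configuration were used in \cite{FP17} to produce gains of volume order.
Playing such a gain against a boundary cost is familiar from the uniqueness
arguments of \cite{BK89,AW90}. The new ingredient is a configuration that
rewards the \emph{average} of two solutions.

\subsection{Model and results}

Fix $d\ge2$. For a finite set $S\subset\R^d$, consider vectors $x=(x_{uv})$
indexed by the unordered pairs of $S$. Write
\[
c(x):=\sum_{\{u,v\}}x_{uv}|u-v|,\qquad
x(\partial T):=\sum_{u\in T,\,v\notin T}x_{uv},\qquad
\deg_x(u):=x(\partial\{u\}).
\]
The feasible set and the Held--Karp bound are
\begin{align*}
P(S)&:=\{x\ge0:\ x(\partial T)\ge2\text{ for all }
\varnothing\ne T\subsetneq S\},\\
H(S)&:=\min_{x\in P(S)}c(x),
\end{align*}
with $H(S)=0$ when $|S|\le1$. The usual definition also requires
$\deg_x(u)=2$ for every $u$. This does not change the value; see \cite{GB93}
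and Lemma~\ref{lem:basic}.

Let $Y_1,Y_2,\dots$ be independent and uniform on $[0,1]^d$, and put
$H_n:=H(\{Y_1,\dots,Y_n\})$.

\begin{theorem}\label{thm:clt}
For every $d\ge2$ there is $\tau_d\in(0,\infty)$ such that, as $n\to\infty$,
\[
\frac{\Var(H_n)}{n^{1-2/d}}\longrightarrow\tau_d^2,
\qquad
\frac{H_n-\E H_n}{\sqrt{\Var(H_n)}}\Longrightarrow N(0,1).
\]
\end{theorem}

We deduce this from a decomposition theorem. Let $\eta$ be a Poisson process
of intensity one on $\R^d$, and write $\eta_Q:=\eta\cap Q$. For $\ell\ge1$ and
an integer $j\ge1$, put $L=j\ell$ and divide $\Lambda=\Lambda_L:=[0,L)^d$ into
$j^d$ cubes of side $\ell$, called \emph{blocks}. Let $Q(u)$ be the block
containing $u$, and set
\[
\Delta:=H(\eta_\Lambda)-\sum_{\text{blocks }Q}H(\eta_Q).
\]

\begin{theorem}\label{thm:blocks}
For every $d\ge2$,
\[
\lim_{\ell\to\infty}\ \sup_{j\ge1}\ \frac{\Var(\Delta)}{L^d}=0.
\]
\end{theorem}

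\subsection{Proof strategy}

For a vector $x$, define the \emph{force} at a point $u$ by
\[
b_u(x):=\sum_{v\ne u}x_{uv}\frac{v-u}{|v-u|}.
\]
We compare the forces in two feasible vectors on $\eta_\Lambda$. The first,
$x$, is optimal. The second, $x'$, is obtained by optimizing in each block and
joining the results. The law of large numbers shows that $c(x')-c(x)$ is a
small multiple of $L^d$ when $\ell$ is large. Two things need explaining:
\begin{enumerate}
\item why agreement of the forces controls the variance of $\Delta$;
\item why the forces agree.
\end{enumerate}

For the first, let $g(u)$ be the change in $\Delta$ when a point is added at
$u$. The Poincar\'e inequality for the Poisson process gives
\[
\Var(\Delta)\le\int_\Lambda\E\,g(u)^2\dd u.
\]
The function $g$ vanishes at the points of $\eta$. Its gradient is, up to
sign, the difference of the two forces on the added point. If that difference
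is small on average, then so is $g$.

For the second, note that $(x+x')/2$ is feasible and nearly optimal. This
alone gives no contradiction, because the cost is linear. Now replace a point
$u$ by a tiny copy $u+\eps W$ of a finite set $W$. To first order in $\eps$,
the rest of the configuration acts on the copy only through the measure $m$
recording the directions and values of the edges at $u$. The additional cost
is $\eps G_W(m)$ for a convex function $G_W$, and the force is $\int\omega\dd m(\omega)$.
We construct $W$ so that
\begin{equation}\label{eq:idea}
G_W(m)+G_W(m')-2G_W\Bigl(\frac{m+m'}2\Bigr)\ge\theta>0
\end{equation}
whenever the two forces differ by a prescribed amount.

A Poisson process contains such copies with positive density. Each copy at
which $x$ and $x'$ disagree lets us shorten their average by a fixed amount.
Since the average cannot be shortened below $c(x)$, disagreement must be rare.

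To obtain \eqref{eq:idea}, we show that every dyadic rational in $(0,1)$ is a
coordinate of an extreme point of the program on some planar graph. This gives
a weighted graph whose value function has closely spaced corners. We then
realize that graph by points, representing each vertex by densely sampled
closed curves.

Section~\ref{sec:basic} collects deterministic facts about the program.
Section~\ref{sec:cluster} constructs $W$. Section~\ref{sec:blocks} proves
Theorem~\ref{thm:blocks}, and Section~\ref{sec:clt} proves
Theorem~\ref{thm:clt}. Appendix~\ref{app} states three standard tools. Unless
stated otherwise, constants $c,C$ depend only on $d$.

\section{Cuts, costs, and forces}\label{sec:basic}

\subsection{Removing a point}

\begin{lemma}\label{lem:split}
Let $|S|\ge2$, $x\in P(S)$, and $u\in S$. There is a symmetric nonnegative
matrix $(\pi_{vw})$ indexed by $S\setminus\{u\}$, with
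$\sum_w\pi_{vw}=x_{uv}$, such that $x^u_{vw}:=x_{vw}+\pi_{vw}$, $v\ne w$,
defines a vector in $P(S\setminus\{u\})$. Moreover,
\begin{equation}\label{eq:gain}
c(x)-c(x^u)=\frac12\sum_{v,w}\pi_{vw}\bigl(|u-v|+|u-w|-|v-w|\bigr)\ge0.
\end{equation}
\end{lemma}

\begin{proof}
If $x$ is rational, multiply it by twice a common denominator and apply
Lov\'asz's theorem (Appendix~\ref{app}). In general, approximate $x$ from above
by rational vectors and take a convergent subsequence of the matrices $\pi$.
Formula \eqref{eq:gain} follows from the row sums and symmetry.
\end{proof}

We also regard $x^u$ as a vector on $S$ that vanishes on the edges at $u$. It
then satisfies every cut constraint except the one isolating $u$. Put
$D_uH(S):=H(S\cup\{u\})-H(S)$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(i)] If $|S|\ge2$, some optimal vector has all degrees equal to two.
\item[(ii)] If $S\ne\varnothing$, then $0\le D_uH(S)\le2\dist(u,S)$.
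\item[(iii)] The map $u\mapsto D_uH(S)$ is $2$-Lipschitz. At a point
$u\notin S$ where it is differentiable, its gradient is $-b_u(x)$ for every
optimal $x\in P(S\cup\{u\})$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\deg_x(u)>2$, replace $x$ by $tx+(1-t)x^u$ with $t=2/\deg_x(u)$. The result
is feasible and has degree two at $u$. Neither the cost nor any degree
increases. Doing this at each point proves (i).

The lower bound in (ii) follows from \eqref{eq:gain}. For the upper bound, give
value two to the edge from $u$ to a nearest point of $S$.

For (iii), move $u$ while keeping an optimal vector fixed. Its cost is an upper
bound for $H(S\cup\{u\})$, with equality at the original position. This
identifies the gradient, and (i) gives the Lipschitz constant.
\end{proof}

Let $x^S$ be the lexicographically first optimal vector with all degrees two,
or the empty vector if $|S|\le1$. For $u\notin S$, write
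\[
b(u,S):=b_u(x^{S\cup\{u\}}).
\]
Thus $|b(u,S)|\le2$.

\subsection{Gluing along a cut}

To \emph{contract} a set $A$, we identify its points, discard the edges inside
it, and add the values of parallel edges. Contraction preserves feasibility.
The following partial converse is a standard uncrossing argument.

\begin{lemma}\label{lem:glue}
Let $\varnothing\ne A\subsetneq S$ and $x\ge0$. Suppose that contracting $A$
gives a feasible vector and that $x(\partial T)\ge2$ for all
$\varnothing\ne T\subsetneq A$. Put $\zeta=x(\partial A)-2$. Adding $\zeta$ to
each edge of a spanning tree of $A$ makes $x$ feasible.
\end{lemma}

\begin{proof}
The hypotheses cover cuts that do not split $A$ and cuts with one side
contained in $A$. For any other cut $T$, submodularity gives
\[
x(\partial T)\ge x(\partial(T\cap A))+x(\partial(T\cup A))-x(\partial A)
\ge2-\zeta.
\]
Since $T$ splits $A$, the tree contributes at least $\zeta$.
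\end{proof}

\subsection{Joining the blocks}\label{sec:join}

If $S$ lies in a cube of side $s$, then $H(S)\le Cs|S|^{1-1/d}$, because the
shortest tour satisfies this bound \cite{Few55}. By \cite{GB91},
$H_n/n^{1-1/d}$ converges almost surely to a constant $\beta$. It is positive,
since $H(S)\ge\sum_{u\in S}\dist(u,S\setminus\{u\})$ by
Lemma~\ref{lem:basic}(i). Scaling and uniform integrability give
\begin{equation}\label{eq:lln}
\E H(\eta_Q)\le C|Q|\quad\text{for every cube }Q,
\qquad
L^{-d}\,\E H(\eta_{\Lambda_L})\longrightarrow\beta.
\end{equation}

Call the lexicographically first point of $\eta$ in each nonempty block a
\emph{link}. Order the blocks so that consecutive ones share a face, and join
the links by a path in that order. Its length is at most $2\sqrt d\,\ell j^d$.
Let $x'$ be the sum of the vectors $x^{\eta_Q}$, together with value two on the
edges of this path. Then $x'\in P(\eta_\Lambda)$, and \eqref{eq:lln} gives
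\begin{equation}\label{eq:E1}
\mathcal E_1(\ell):=\sup_{j\ge1}L^{-d}\,
\E\bigl[c(x')-H(\eta_\Lambda)\bigr]\longrightarrow0
\qquad(\ell\to\infty).
\end{equation}

\section{A strictly convex cluster}\label{sec:cluster}

This section is deterministic. Let $W$ be a finite subset of the closed unit
ball. For $z\in\R_+^W$, define
\[
I_W(z):=\min\bigl\{c(y):\ y\ge0,\ y(\partial T)+z(T)\ge2
\text{ for all }\varnothing\ne T\subsetneq W\bigr\},
\]
where $z(T)=\sum_{w\in T}z_w$. This is the cost inside $W$ when edges of total
value $z_w$ arrive at $w$ from outside.

For a finitely supported positive measure $m$ on the unit sphere, write $|m|$
for its mass and $b(m):=\int\omega\dd m(\omega)$. Set
\begin{equation}\label{eq:G}
G_W(m):=\min\Bigl\{I_W\bigl((|m_w|)_{w\in W}\bigr)
-\sum_{w\in W}\int\langle w,\omega\rangle\dd m_w(\omega)\Bigr\},
\end{equation}
where the minimum is over decompositions $m=\sum_wm_w$ into positive measures.
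We will prove the following.

\begin{proposition}\label{prop:cluster}
For every $\delta\in(0,1)$ there are a finite set $W$ in the closed unit ball,
with $0\in W$, and numbers $\theta,\zeta\in(0,1)$ such that
\[
G_W(m)+G_W(m')-2G_W\Bigl(\frac{m+m'}2\Bigr)\ge\theta
\]
whenever $|m|,|m'|\in[2,2+\zeta]$ and $|b(m)-b(m')|\ge\delta$.
\end{proposition}

\subsection{Extreme points with dyadic coordinates}

For a simple graph $\mathcal G$, let $P(\mathcal G)$ be the set of nonnegative
vectors on its edges that give every cut value at least two. Extreme points
with large denominators were constructed in \cite{BP91,Pri10}. We need
coordinates that are dense in $(0,1)$.

\begin{lemma}\label{lem:dyadic}
For every dyadic rational $r\in(0,1)$ there are a planar simple graph
$\mathcal G$ and an extreme point of $P(\mathcal G)$ with a coordinate equal
to $r$.
\end{lemma}

\begin{proof}
Call a set $T$ \emph{tight} for $x$ if $x(\partial T)=2$. Call
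$x\in P(\mathcal G)$ \emph{rigid} if it is the only real vector satisfying the
equations of its tight sets. Rigid vectors are extreme. A vertex has
\emph{type $r$} if it has exactly three edges, with values $1,r,1-r$. Types $r$
and $1-r$ coincide. It therefore suffices to construct a rigid vector with a
vertex of type $1/2$, and to pass from type $r$ to type $r/2$.

Let $K$ be the graph on $u_1,u_2,u_3,v_1,v_2,v_3,p,q$ with the following twelve
edges. For $r\in[0,1]$, let $\xi^r$ have the indicated values:
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{ll}
\hline
Edges & Value\\
\hline
$u_1q,\ v_1p,\ u_2v_2$ & $1$\\
$u_3p,\ v_3q$ & $r$\\
$pq$ & $1-r$\\
$u_1u_2,\ v_1v_2$ & $r/2$\\
$u_1u_3,\ u_2u_3,\ v_1v_3,\ v_2v_3$ & $1-r/2$\\
\hline
\end{tabular}
\end{center}
The graph $K$ is planar, being $K_4$ with two vertices expanded into triangles.
Every degree of $\xi^r$ is two, and the endpoints of an edge of value one form
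a tight set.

The vector $\xi^0$ is the Hamiltonian cycle $u_1\,q\,p\,v_1v_3v_2u_2u_3$. The
vector $\xi^1$ consists of two triangles with values $1/2$, joined by three
disjoint paths with values one. It is feasible. Indeed, a cut gets value one
from each triangle that it splits. A cut splitting exactly one triangle also
crosses a path. A cut splitting neither triangle crosses all three paths or
isolates one or both of $p,q$. By convexity, every $\xi^r$ is feasible.

On $K-pq$, the vector $\xi^1$ is rigid. The tight singletons and pairs
determine the edges of the paths, and the three degree equations of each
triangle then determine its edges. The vertex $u_1$ has type $1/2$.

Now let $x$ be rigid on a planar simple graph $\mathcal G$, with a vertex $w$
of type $r\in(0,1)$. The vertex $p$ has the same type in $\xi^r$. Delete $w$
from $\mathcal G$ and $p$ from $K$, and join the loose edges in pairs of equal
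value. The new graph is simple. It is planar, since reflecting $K$ if necessary
matches the two cyclic orders. The set $A=V(K)\setminus\{p\}$ is tight, so the
new vector is feasible by Lemma~\ref{lem:glue} with $\zeta=0$.

Replacing $w$ by $A$ turns tight sets of $x$ into tight sets of the new vector.
Their equations determine all edges of $\mathcal G$, including the three edges
entering $A$. The singletons in $A$ and the pairs $\{u_1,q\}$, $\{u_2,v_2\}$
then determine $u_1q$, $u_2v_2$, $v_3q$, and both triangles. The new vector is
therefore rigid, and its vertex $u_1$ has type $r/2$.
\end{proof}

\subsection{A weighted graph with many corners}

Let $\Gamma=(V,E)$ be a connected graph with positive weights $\lambda_e$. For
$a\in\R_+^V$, put
\[
\Psi(a):=\min\bigl\{\lambda\cdot y:\ y\in\R_+^E,\
y(\partial T)+a(T)\ge2\text{ for all }\varnothing\ne T\subsetneq V\bigr\}.
\]
This function is convex and satisfies $0\le\Psi\le\Psi(0)$. It is Lipschitz,
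since a change in $a$ can be compensated on a spanning tree.

\begin{lemma}\label{lem:graph}
Let $\omega_1,\dots,\omega_k$ be distinct unit vectors and let $\gamma>0$.
There is a connected weighted simple graph $\Gamma$, drawn in $\R^d$ with
straight noncrossing edges, with the following properties.
\begin{enumerate}
\item[(i)] The origin is a vertex. Each $\omega_i$ is a vertex whose only edge
is $[\omega_i/3,\omega_i]$. All other vertices and edges lie in the open ball
$B(0,1/2)$.
\item[(ii)] If $a,a'$ are supported on the $\omega_i$, have total mass two, and
satisfy $\max_i|a_{\omega_i}-a'_{\omega_i}|\ge\gamma$, then
\[
\Psi(a)+\Psi(a')>2\Psi\Bigl(\frac{a+a'}2\Bigr).
\]
\end{enumerate}
\end{lemma}

The weights are unrelated to the lengths of the edges in the drawing.

\begin{proof}
A \emph{network} is a connected weighted graph with two terminals $s,t$. For
$r\in[0,1]$, let $\psi(r)$ be the least weight of a nonnegative vector giving
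value at least $2-r$ to each cut separating the terminals, and at least two to
each other cut. The function $\psi$ is convex, nonincreasing, and piecewise
linear.

\emph{One corner.} Let $r_0\in(0,1)$ be dyadic. By Lemma~\ref{lem:dyadic}, choose
a planar $\mathcal G$ and an extreme point $x$ with $x_{st}=r_0$. Choose
$\lambda$ so that $x$ is the unique minimizer of $\lambda\cdot y$ on
$P(\mathcal G)$. All weights are positive, because $P(\mathcal G)$ is closed
under increasing coordinates. The graph $\mathcal G-st$ is connected, since
$r_0<2$. For this network,
\[
\psi(r)+\lambda_{st}r=\min\{\lambda\cdot y:\ y\in P(\mathcal G),\ y_{st}=r\}.
\]
The right side has its unique minimum at $r_0$, so $\psi$ has a corner there.

\emph{Networks in series.} If two networks are joined in series, their
functions $\psi$ add. To see this, describe a cut by its side not containing
the common vertex. If that side meets only one network, we get precisely a
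constraint of that network. If it meets both, their constraints already give
value at least $2(2-r)\ge2$.

Choose an integer $q\ge1$ with $2^{1-q}<\gamma$. Join in series one network for
each $r_0\in2^{-q}\mathbb Z\cap(0,1)$, followed by a single edge of weight one.
From now on $\psi$ refers to this chain. It has a corner at every such $r_0$.

\emph{The graph.} Take $k$ copies of the chain and identify their initial
terminals. Place the common vertex at $0$ and the final terminal of copy $i$ at
$\omega_i$. By F\'ary's theorem \cite{Far48}, each planar graph $\mathcal G$
above has a straight-line drawing inside any triangle having $st$ as a side.
Draw the networks of copy $i$ in thin triangles with consecutive bases along
$[0,\omega_i/3]$. Draw its final edge as $[\omega_i/3,\omega_i]$. This gives (i).

Let $a$ have masses $a_i$ at the $\omega_i$, with $\sum_i a_i=2$. We claim that
\begin{equation}\label{eq:separable}
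\Psi(a)=\sum_{i=1}^k\varphi(a_i),\qquad
\varphi(t):=\psi(\min\{t,2-t\}).
\end{equation}
Add a vertex $\infty$, joined to each $\omega_i$ by an edge of value $a_i$. The
constraints for $\Psi(a)$ say that every cut in the enlarged graph has value at
least two. Let $T$ be the side of a cut not containing $0$, and let $T_i$ be
its intersection with copy $i$.

Suppose first that exactly one $T_i$ is nonempty. Considering both positions
of $\infty$, we obtain the constraints
\[
y(\partial T_i)\ge
\begin{cases}
2,&\omega_i\notin T_i,\\
\max\{2-a_i,a_i\},&\omega_i\in T_i.
\end{cases}
\]
These are the constraints defining $\varphi(a_i)$. They imply all the others.
If $\infty\notin T$, any nonempty $T_i$ contributes at least two. If
$\infty\in T$, copy $i$ together with its edge to $\infty$ contributes at least
$a_i$, for every $i$. This proves \eqref{eq:separable}.

The function $\varphi$ is convex on $[0,2]$. It has a corner in the interior of
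every subinterval of length at least $\gamma$. Assertion (ii) follows.
\end{proof}

\subsection{From the graph to a point set}

\begin{proof}[Proof of Proposition~\ref{prop:cluster}]
Put $h=\delta/24$. Choose distinct unit vectors $\omega_1,\dots,\omega_k$ such
that every unit vector is within distance $h$ of one of them. Apply
Lemma~\ref{lem:graph} with $\gamma=\delta/(4k)$, and call the vertices
$\omega_i$ the \emph{tips}. By compactness and continuity, there are
$\theta_0,\zeta\in(0,1)$ such that
\begin{equation}\label{eq:robust}
\Psi(a)+\Psi(a')-2\Psi\Bigl(\frac{a+a'}2\Bigr)\ge\theta_0
\end{equation}
whenever $a,a'\in\R_+^V$ have total mass in $[2,2+\zeta]$, have mass at most
$\zeta$ outside the tips, and differ by at least $\gamma$ at some tip.

\emph{Step 1: construction.} Mark an interior point of each edge of $\Gamma$
inside $B(0,1/2)$. For small $\kappa\in(0,1)$, remove from each edge $e$ the
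open segment of length $\kappa\lambda_e$ centered at its marked point. Replace
each of the two remaining segments by the boundary of a thin rhombus having
that segment as its long diagonal. Let $C_v$ be the union of the rhombi at the
vertex $v$.

Choose the acute angles of the rhombi small, independently of $\kappa$. For all
sufficiently small $\kappa$, we then have:
\begin{enumerate}
\item[(a)] distinct sides of rhombi meet only at their endpoints;
\item[(b)] $\dist(C_v,C_{v'})=\kappa\lambda_{vv'}$ for adjacent vertices,
attained at the two facing corners, and
$\dist(C_v,C_{v'})\ge\kappa\sum_e\lambda_e$ for other distinct vertices;
\item[(c)] $C_v\subset B(0,1/2)$ unless $v$ is a tip, and $C_{\omega_i}$ lies in
the convex hull of $B(0,1/2)\cup\{\omega_i\}$.
\end{enumerate}
Divide each side into $N$ equal parts. Let $W$ be the set of division points,
including the corners, and put $W_v=W\cap C_v$. Let $\mathcal L$ be the total
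perimeter of the rhombi.

\emph{Step 2: the internal cost.} For $z\in\R_+^W$ with $z(W)\le3$, put
$a_v=z(W_v)$. We claim that, with $\kappa$ fixed,
\begin{equation}\label{eq:internal}
\bigl|I_W(z)-\mathcal L-\kappa\Psi(a)\bigr|\le\epsilon_N,
\end{equation}
where $\epsilon_N\to0$ as $N\to\infty$, uniformly in $z$.

For the upper bound, give value one to consecutive points on each rhombus.
Every cut splitting some $W_v$ then has value at least two. Place an optimal
vector for $\Psi(a)$ on the pairs of facing corners. This satisfies the
remaining constraints, at total cost $\mathcal L+\kappa\Psi(a)$.

For the lower bound we use disjoint balls around the points, as in the
geometric duals of \cite{JP93}. Let $r_w$ be half the distance from $w$ to its
nearest neighbor in $W$. Then $\max_w r_w=O(1/N)$. By (a), for all but boundedly
many points, $2r_w$ equals the spacing on the side containing $w$. Hence
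$\sum_w2r_w\to\mathcal L$.

Every pair satisfies $|w-w'|\ge r_w+r_{w'}$. If $w\in W_v$ and $w'\in W_{v'}$
with $v\ne v'$, then
\[
|w-w'|\ge r_w+r_{w'}+(1-o(1))\dist(C_v,C_{v'}).
\]
Let $y$ be admissible for $I_W(z)$. Contract each $W_v$, and move the value of
each nonadjacent pair onto a path in $\Gamma$. This gives an admissible vector
for $\Psi(a)$. Using (b) and $\deg_y(w)\ge2-z_w$, we obtain
\[
c(y)\ge\sum_wr_w(2-z_w)+(1-o(1))\kappa\Psi(a).
\]
This proves \eqref{eq:internal}. Once $\kappa$ is chosen, we take $N$ so large
that $\epsilon_N\le\kappa\theta_0/8$.

\emph{Step 3: outside edges arrive near the correct tips.} Suppose
$|m|\in[2,2+\zeta]$. Let $(m_w)$ be optimal in \eqref{eq:G}, and put
$a_v=\sum_{w\in W_v}|m_w|$. Define
\[
\sigma(\omega):=\max_i\langle\omega_i,\omega\rangle\ge1-h^2/2.
\]
Call $(w,\omega)$ \emph{aligned} if $w\in W_{\omega_i}$ and
$|\omega-\omega_i|\le2h$ for some $i$. By (c), the difference
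$\sigma(\omega)-\langle w,\omega\rangle$ is always nonnegative. It is at least
$h^2$ for pairs that are not aligned.

Compare $(m_w)$ with a decomposition assigning each direction to a tip
attaining $\sigma$. By \eqref{eq:internal},
\[
\sum_w\int\bigl(\sigma(\omega)-\langle w,\omega\rangle\bigr)\dd m_w(\omega)
\le\kappa\Psi(0)+2\epsilon_N\le\kappa(\Psi(0)+1).
\]
Choose $\kappa$ so small that $h^{-2}\kappa(\Psi(0)+1)\le\min\{\zeta,\delta/16\}$.
This bounds the mass of the pairs that are not aligned. Thus $a$ has mass at
most $\zeta$ outside the tips, and
\begin{equation}\label{eq:bary}
\Bigl|b(m)-\sum_ia_{\omega_i}\omega_i\Bigr|
\le6h+\frac\delta8=\frac{3\delta}8.
\end{equation}

\emph{Step 4: the gain.} Define $(m'_w)$ and $a'$ in the same way for $m'$. If
$|b(m)-b(m')|\ge\delta$, then \eqref{eq:bary} gives
$\sum_i|a_{\omega_i}-a'_{\omega_i}|\ge\delta/4$. Hence \eqref{eq:robust} applies.
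Use $((m_w+m'_w)/2)_w$ as a competitor for $G_W((m+m')/2)$. The linear terms
cancel, and \eqref{eq:internal} gives
\[
G_W(m)+G_W(m')-2G_W\Bigl(\frac{m+m'}2\Bigr)
\ge\kappa\theta_0-4\epsilon_N\ge\frac{\kappa\theta_0}2.
\]
Take $\theta=\kappa\theta_0/2$.
\end{proof}

\subsection{Small copies inside a configuration}

Fix $W$ as above and $\rho\in(0,1)$. An \emph{$\eps$-cluster} in $S$ is a
labelled set $A=\{p_w:w\in W\}\subset S$, with \emph{center} $u=p_0$, such that
\[
|p_w-u-\eps w|\le\eps^2\quad(w\in W),\qquad
\dist(u,S\setminus A)\ge\rho.
\]
We always take $\eps$ small in terms of $W$ and $\rho$. Then all points of $A$
lie within $2\eps$ of $u$, and two clusters are either disjoint or equal as
sets.

Let $A_1,\dots,A_J$ be disjoint $\eps$-clusters with centers $u_1,\dots,u_J$.
Contract each cluster to its center, and denote the resulting set by $S^*$.
Assume $|S^*|\ge2$. Write $x^*$ for the contraction of a vector $x$ on $S$. For
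a vector $y$ on $S^*$, put
\[
m_i(y):=\sum_{v\in S^*\setminus\{u_i\}}y_{u_iv}\,
\delta_{(v-u_i)/|v-u_i|}.
\]

\begin{lemma}\label{lem:expand}
There is a constant $C'$, depending only on $W$ and $\rho$, such that the
following hold.
\begin{enumerate}
\item[(i)] If $x\in P(S)$ has degree two at every point of every $A_i$, then
\[
c(x)\ge c(x^*)+\eps\sum_iG_W(m_i(x^*))-C'\eps^2J.
\]
\item[(ii)] If $y\in P(S^*)$ has degree at most $2+\zeta\le3$ at every center,
then
\[
H(S)\le c(y)+\eps\sum_iG_W(m_i(y))+(4|W|\zeta\eps+C'\eps^2)J.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $p\in S$, let $p^*$ be its image in $S^*$. Let $w(p)$ be its label if it
belongs to some $A_i$, and put $w(p)=0$ otherwise. Two points of the same
cluster satisfy
\begin{equation}\label{eq:taylor1}
|p-q|=\eps|w(p)-w(q)|+O(\eps^2).
\end{equation}
If $p^*\ne q^*$ and $\omega$ is the unit vector from $p^*$ towards $q^*$, then
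\begin{equation}\label{eq:taylor2}
|p-q|=|p^*-q^*|-\eps\langle w(p),\omega\rangle
-\eps\langle w(q),-\omega\rangle+O(\eps^2/\rho).
\end{equation}
There is no error when neither point belongs to a cluster.

For (i), decompose $m_i(x^*)$ according to the point of $A_i$ at which each
edge arrives. The restriction of $x$ to $A_i$ is admissible for the
corresponding $I_W$. Multiply \eqref{eq:taylor1} and \eqref{eq:taylor2} by
$x_{pq}$ and sum. The edges meeting a cluster have total value at most $2|W|$,
which bounds the errors.

For (ii), choose for each $i$ an optimal decomposition of $m_i(y)$ and an
optimal internal vector. We may assume that its entries are at most two. Expand
the centers one at a time. When expanding $u_i$, split each incident edge among
the points of $A_i$ in the proportions that the decomposition prescribes for
its direction in $S^*$. Then insert the internal vector.

The hypotheses of Lemma~\ref{lem:glue} hold at each step. Adding at most
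$\zeta$ on a spanning tree of $A_i$ restores feasibility and costs at most
$4|W|\zeta\eps$. Equations \eqref{eq:taylor1} and \eqref{eq:taylor2} give the
stated bound on the final cost.
\end{proof}

\section{Comparison with the blocks}\label{sec:blocks}

\subsection{Nearly optimal vectors}

Replacing a point by a cluster perturbs the program slightly. We first show
that such a perturbation rarely changes the force much, however large the
configuration is.

For $u\notin S$, call $(u,S)$ \emph{$(\zeta,\gamma)$-stable} if every
$y\in P(S\cup\{u\})$ with $c(y)\le H(S\cup\{u\})+\gamma$ satisfies
\[
\deg_y(u)\le2+\zeta,\qquad |b_u(y)-b(u,S)|\le\zeta.
\]

\begin{lemma}\label{lem:stable}
For all $\zeta,p\in(0,1)$ there is $\gamma>0$ such that every cube $Q$ of side
at least one satisfies
\[
\int_Q\PP\bigl((u,\eta_Q)\text{ is not }(\zeta,\gamma)\text{-stable}\bigr)\dd u
\le p|Q|.
\]
\end{lemma}

\begin{proof}
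Take $u$ uniform in $Q$ and independent of $\eta$. Put $S=\eta_Q$ and
$x=x^{S\cup\{u\}}$. Stability is trivial if $S$ is empty. Otherwise let $y$ be
feasible with $c(y)\le c(x)+\gamma$. All estimates below are uniform in $Q$.

\emph{The degree.} Write $\deg_y(u)=2+z$. For small $t>0$, the vector
\[
ty+\Bigl(1-t-\frac{tz}2\Bigr)x+\frac{tz}2\,x^u
\]
has degree two at $u$ and satisfies all other cut constraints. Its cost is
therefore at least $c(x)$, which gives
\begin{equation}\label{eq:degree}
z\bigl(c(x)-c(x^u)\bigr)\le2\gamma.
\end{equation}

By the Mecke formula and \eqref{eq:lln},
\[
\E\sum_vx_{uv}|u-v|=\frac{2\,\E H(\eta_Q)}{|Q|}\le C.
\]
Thus, except with probability $C/D$, the edges at $u$ of length at least $D$
have total value at most $1/2$. In that case the matrix in
Lemma~\ref{lem:split} satisfies $\sum_{v,w\in B(u,D)}\pi_{vw}\ge1$. Put
\[
\chi_D:=\min_{v,w\in\eta\cap B(u,D)}\bigl(|u-v|+|u-w|-|v-w|\bigr),
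\]
with $\min\varnothing=\infty$. This variable is almost surely positive because
$d\ge2$, and its law does not depend on $Q$. Equations \eqref{eq:gain} and
\eqref{eq:degree} give $z\le4\gamma/\chi_D$. Choose $D$ large and then $\gamma$
small. Outside an event of probability $p/2$, every such $y$ has $z\le\zeta$.

\emph{The force.} Put $f(v)=H(S\cup\{v\})$ and $R=\dist(u,\eta)$. Fix a
coordinate vector $e$ and $t\in(0,1)$, and suppose $\gamma\le t^2$. For $v\ne0$,
\[
|v\pm te|\le|v|\pm t\,\frac{e\cdot v}{|v|}+\frac{t^2}{2|v|}.
\]
Moving $u$ while keeping $y$ fixed therefore shows that, if $\deg_y(u)\le3$,
\[
f(u\pm te)\le f(u)+t^2\mp t\,e\cdot b_u(y)+\frac{3t^2}{2R}.
\]
These two inequalities confine $e\cdot b_u(y)$ to an interval, independent of
$y$, of length
\[
\Theta_e=q(u-te)-q(u)+2t+\frac{3t}R,
\qquad q(v):=\frac{f(v+te)-f(v)}t.
\]
The interval also contains $e\cdot b(u,S)$, so $\Theta_e\ge0$.

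Since $|q|\le2$, the average of $q(u-te)-q(u)$ over $Q$ is at most $4t$. Also
$\E R^{-1}<\infty$ for $d\ge2$. Hence $\E\Theta_e\le Ct$. For small $t$, Markov's
inequality gives $\sum_e\Theta_e\le\zeta$ with probability at least $1-p/2$.
Decreasing $\gamma$ so that $\gamma\le t^2$ completes the proof.
\end{proof}

\subsection{Agreement of the forces}

\begin{proposition}\label{prop:forces}
As $\ell\to\infty$,
\[
\mathcal E_2(\ell):=\sup_{j\ge1}L^{-d}\int_\Lambda
\E\bigl|b(u,\eta_\Lambda)-b(u,\eta_{Q(u)})\bigr|\dd u\longrightarrow0.
\]
\end{proposition}

\begin{proof}
Fix $\delta,p\in(0,1)$. Take $W,\theta,\zeta$ from
Proposition~\ref{prop:cluster}, and decrease $\zeta$ so that
\[
\zeta\le\delta,\qquad 4|W|\zeta\le\theta/8.
\]
Take $\gamma$ from Lemma~\ref{lem:stable}. Choose $\rho>0$ with $2d\rho\le p$
and $\PP(\dist(0,\eta)<\rho)\le p$. Finally, fix $\eps>0$ sufficiently small in
terms of these quantities. None of these choices depends on $\ell$ or $j$.

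For $u\in\Lambda$ and finite $S\subset\Lambda$, put $Q=Q(u)$. Call $(u,S)$
\emph{discordant} if
\begin{enumerate}
\item[(a)] $S\cap Q\ne\varnothing$, and $u$ is at distance at least $\rho$ from
$S$ and from the boundary of $Q$;
\item[(b)] both $(u,S)$ and $(u,S\cap Q)$ are $(\zeta,\gamma)$-stable;
\item[(c)] $|b(u,S)-b(u,S\cap Q)|\ge4\delta$.
\end{enumerate}
Let
\[
\nu:=L^{-d}\int_\Lambda\PP\bigl((u,\eta_\Lambda)\text{ is discordant}\bigr)\dd u.
\]
The forces have norm at most two. The average in the statement is therefore at
most
\begin{equation}\label{eq:reduce}
4\delta+4\bigl(\nu+4p+e^{-\ell^d}\bigr).
\end{equation}
We will show that $\nu\to0$ as $\ell\to\infty$, uniformly in $j$.

\emph{Counting clusters.} From now on let $S=\eta_\Lambda$. Count the sets that
admit a labelling as an $\eps$-cluster $A$, with center $u$, for which
$(u,S\setminus A)$ is discordant. Denote their number by $J_0$. By (a), each
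such cluster lies in one block. Given the center, every other point ranges over
a ball of radius $\eps^2$ inside that block. The multivariate Mecke formula
gives
\begin{equation}\label{eq:count}
\E J_0\ge c_1\nu L^d,\qquad
c_1:=\frac{|B(0,\eps^2)|^{|W|-1}}{|W|!}.
\end{equation}
Discard the clusters containing a link. Denote the remaining ones by
$A_1,\dots,A_J$, with a discordant labelling fixed for each. They are disjoint,
and $J\ge J_0-j^d$.

\emph{The forces differ at each cluster.} Let $x=x^S$, and let $x'$ be the
joined vector from Section~\ref{sec:join}. Consider $A=A_i$, with center $u$,
and put $S'=(S\setminus A)\cup\{u\}$. Contract only $A$ in $x$, obtaining
$y\in P(S')$. The edges leaving $A$ have total value at most $2|W|$, and each
becomes longer by at most $2\eps$. Lemma~\ref{lem:basic}(ii) then gives
\[
c(y)\le H(S)+4|W|\eps\le H(S')+8|W|\eps\le H(S')+\gamma.
\]
By stability, $\deg_y(u)\le2+\zeta$ and $|b_u(y)-b(u,S\setminus A)|\le\zeta$.

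The same argument applies to $x^{S\cap Q(u)}$. That vector agrees with $x'$ on
every edge meeting $A$, because $A$ contains no link. Contracting the other
clusters does not change the degree at $u$, and changes each direction by at
most $C\eps/\rho$. Thus $m_i(x^*)$ and $m_i(x'^*)$ have masses in $[2,2+\zeta]$,
and (c) gives
\[
\bigl|b(m_i(x^*))-b(m_i(x'^*))\bigr|
\ge4\delta-2\zeta-C\eps/\rho\ge\delta.
\]

\emph{Improving the average.} Apply Lemma~\ref{lem:expand}(ii) to
$(x^*+x'^*)/2$. Use Proposition~\ref{prop:cluster} at every cluster, and then
apply Lemma~\ref{lem:expand}(i) to $x$ and $x'$. This yields
\begin{align*}
H(S)&\le\frac{c(x)+c(x')}2
-\Bigl(\frac{\theta\eps}2-\frac{\theta\eps}8-2C'\eps^2\Bigr)J\\
&\le\frac{c(x)+c(x')}2-\frac{\theta\eps}4J.
\end{align*}
Since $c(x)=H(S)$, we obtain
\[
J\le\frac2{\theta\eps}\bigl(c(x')-H(S)\bigr).
\]
Take expectations and use \eqref{eq:E1} and \eqref{eq:count}. Then
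\[
c_1\nu\le\ell^{-d}+\frac{2\mathcal E_1(\ell)}{\theta\eps}\longrightarrow0.
\]
By \eqref{eq:reduce}, $\limsup_{\ell\to\infty}\mathcal E_2(\ell)\le4\delta+16p$.
Both $\delta$ and $p$ were arbitrary.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:blocks}}

If $Q$ is a cube and $u\in Q$, then $|B(u,t)\cap Q|\ge ct^d$ for
$t\le\operatorname{diam}Q$. Hence $\PP(t<\dist(u,\eta_Q)<\infty)\le e^{-ct^d}$
for all $t>0$. Lemma~\ref{lem:basic}(ii) gives
\begin{equation}\label{eq:moment}
\E|D_uH(\eta_Q)|^4\le C.
\end{equation}

Adding a point $u\in\Lambda$ changes $\Delta$ by
\[
g(u):=D_uH(\eta_\Lambda)-D_uH(\eta_{Q(u)}).
\]
On each block, $g$ is $4$-Lipschitz and vanishes at the points of $\eta$. By
Lemma~\ref{lem:basic}(iii),
\[
|\nabla g(u)|=\bigl|b(u,\eta_\Lambda)-b(u,\eta_{Q(u)})\bigr|
\quad\text{for almost every }u.
\]

Fix $M\ge1$ and let $\ell\ge M$. Divide each block into congruent cubes $B$ with
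side in $[M,2M]$. If $B$ contains a point of $\eta$, then $g$ has a zero in $B$.
Morrey's inequality with exponent $2d$, together with $|\nabla g|\le4$, gives
\[
\sup_Bg^2\le CM^2\Bigl(\frac1{|B|}\int_B|\nabla g|\dd u\Bigr)^{1/d}.
\]
The cube $B$ is empty with probability at most $e^{-M^d}$. On that event we use
\eqref{eq:moment} and Cauchy--Schwarz. The Poincar\'e inequality and Jensen's
inequality now give
\[
\frac{\Var(\Delta)}{L^d}\le L^{-d}\int_\Lambda\E\,g(u)^2\dd u
\le CM^2\mathcal E_2(\ell)^{1/d}+Ce^{-M^d/2}.
\]
Let $\ell\to\infty$, using Proposition~\ref{prop:forces}, and then let
$M\to\infty$. \qed

\section{Central limit theorem}\label{sec:clt}

\subsection{Poisson samples}

Write $F_L:=H(\eta_{\Lambda_L})$ and $N_L:=|\eta_{\Lambda_L}|$.

\begin{lemma}\label{lem:poisson}
There are finite constants $\sigma^2,\alpha$ such that, as $L\to\infty$, the
covariance matrix of $L^{-d/2}(F_L-\E F_L,\,N_L-L^d)$ converges to
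\[
\Sigma=\begin{pmatrix}\sigma^2&\alpha\\ \alpha&1\end{pmatrix},
\]
and the vector converges in distribution to $N(0,\Sigma)$.
\end{lemma}

\begin{proof}
Fix $t_1,t_2\in\R$. Put $Z_L=t_1F_L+t_2N_L$ and $s_L^2=L^{-d}\Var(Z_L)$. Since
$F_L\le CLN_L$, all moments of $Z_L$ are locally bounded in $L$. At each fixed
$L$ the process $Z_L$ is almost surely continuous, so $s_L$ is continuous.

Fix $\ell_0\ge1$. For $L\ge\ell_0$, take $j=\lfloor L/\ell_0\rfloor$ and
$\ell=L/j$. Then $\ell\ge\ell_0$ and $\ell\to\ell_0$ as $L\to\infty$. The variable
$Z_L-t_1\Delta$ is a sum of $j^d$ independent copies of $Z_\ell$. By
Theorem~\ref{thm:blocks},
\begin{equation}\label{eq:approx}
L^{-d}\Var(t_1\Delta)\le t_1^2\,\mathcal E(\ell_0),
\qquad\text{where }\mathcal E(\ell_0)\to0\text{ as }\ell_0\to\infty.
\end{equation}
The triangle inequality in $L^2$ gives
\[
\limsup_{L\to\infty}|s_L-s_{\ell_0}|\le|t_1|\,\mathcal E(\ell_0)^{1/2}.
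\]
Thus $s_L$ converges to a finite limit $s$.

By Lyapunov's theorem, the centered block sum divided by $L^{d/2}$ converges to
$N(0,s_{\ell_0}^2)$. Letting $\ell_0\to\infty$ and using \eqref{eq:approx} shows
that $L^{-d/2}(Z_L-\E Z_L)$ converges to $N(0,s^2)$. The lemma follows by
polarization and the Cram\'er--Wold theorem.
\end{proof}

\subsection{Variance lower bound}

Fixing the number of points removes $\alpha^2$ from the limiting variance. We
check that something remains.

\begin{lemma}\label{lem:positive}
We have $\alpha=(1-1/d)\beta$ and $\tau_d^2:=\sigma^2-\alpha^2>0$.
\end{lemma}

\begin{proof}
Let $\phi(t)$ be the expected Held--Karp bound of a Poisson process of intensity
$t$ on the unit cube, and put $L=t^{1/d}$. Differentiating the Poisson
probabilities and rescaling gives
\[
\phi'(t)=\frac{\Cov(F_L,N_L)}{tL}=(\alpha+o(1))\,t^{-1/d}.
\]
By \eqref{eq:lln}, $\phi(t)\sim\beta t^{1-1/d}$. Integration yields
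$\alpha=(1-1/d)\beta>0$.

Put $Z=F_L-\alpha N_L$, so that $L^{-d}\Var(Z)\to\tau_d^2$. Let
$s_0=\min\{1,\alpha/(4\sqrt d)\}$. For large $L$, divide $\Lambda_L$ into
congruent cubes $B$ with side in $[s_0/2,s_0]$. Write $N_B=|\eta_B|$. If $B$
already contains a point, adding another point of $B$ raises $F_L$ by at most
$2\sqrt d\,s_0\le\alpha/2$. Hence
\[
\E[Z\mid N_B=2]-\E[Z\mid N_B=1]\le-\alpha/2.
\]
It follows that
\[
\Var\bigl(\E[Z\mid N_B]\bigr)
\ge\PP(N_B=1)\,\PP(N_B=2)\,\frac{\alpha^2}4\ge c.
\]
The variables $N_B$ are independent, so the centered conditional expectations
are orthogonal. Bessel's inequality gives
\[
\Var(Z)\ge\sum_B\Var\bigl(\E[Z\mid N_B]\bigr)\ge cL^d.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:clt}}

Put $L=n^{1/d}$ and $T_k:=H(\{LY_1,\dots,LY_k\})$, so that $T_n=LH_n$. The
argument for \eqref{eq:moment} gives
\begin{equation}\label{eq:addone}
\E|T_{k+1}-T_k|^4\le C,\qquad k\ge n/2.
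\end{equation}
Replacing one of the $n$ points by an independent copy amounts to one deletion
and one insertion. By \eqref{eq:addone} and conditional Jensen's inequality,
the Doob martingale differences of $T_n$ have bounded fourth moments.
Burkholder's inequality yields
\begin{equation}\label{eq:fourth}
\E|T_n-\E T_n|^4\le Cn^2.
\end{equation}

Let $N$ be Poisson with mean $n$, independent of the $Y_i$. Set
\[
U_n:=\frac{T_N-\E T_N}{\sqrt n},\qquad
Z_n:=\frac{N-n}{\sqrt n},\qquad
V_n:=\frac{T_n-\E T_N}{\sqrt n}.
\]
Lemma~\ref{lem:poisson} gives
\[
(U_n,Z_n)\Longrightarrow(\tau_dZ'+\alpha Z,\,Z),
\]
where $Z,Z'$ are independent standard Gaussian variables.

Let $f$ be bounded and $1$-Lipschitz, and fix $t\in(0,1)$. The variable $V_n$ is
independent of $N$. Summing the bounds from \eqref{eq:addone} between $n$ and
$N$ gives, for large $n$,
\[
\Bigl|\E\bigl[f(U_n)\bigm||Z_n|\le t\bigr]-\E f(V_n)\Bigr|\le Ct.
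\]
The conditional expectation converges to
$\E[f(\tau_dZ'+\alpha Z)\mid|Z|\le t]$, which is within $\alpha t$ of
$\E f(\tau_dZ')$. Letting $t\downarrow0$ proves that
$V_n\Longrightarrow N(0,\tau_d^2)$.

By \eqref{eq:fourth}, $V_n-\E V_n$ is bounded in $L^4$. Since $V_n$ is tight,
its mean is bounded, and so $V_n$ is itself bounded in $L^4$. Therefore
$\E V_n\to0$ and $\Var(V_n)\to\tau_d^2$. We conclude that
\[
\frac{T_n-\E T_n}{\sqrt n}\Longrightarrow N(0,\tau_d^2),
\qquad
\frac{\Var(T_n)}n\longrightarrow\tau_d^2.
\]
Lemma~\ref{lem:positive} and the identity $T_n=n^{1/d}H_n$ finish the proof. \qed

\appendix
\section{Standard tools}\label{app}

\paragraph{Splitting off \cite[Problem~6.53]{Lov79}.}
Let $k\ge2$, and let $u$ be a vertex of even degree in a finite multigraph.
Suppose that any two vertices other than $u$ are joined by $k$ edge-disjoint
paths. Then the edges at $u$ can be paired so that replacing each pair $uv,uw$
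by $vw$, and discarding $u$ and any loops, leaves a $k$-edge-connected
multigraph.

\paragraph{Mecke formula \cite[Chapter~4]{LP17}.}
For a cube $Q$ and a nonnegative measurable function $f$,
\[
\E\sum_{\substack{p_1,\dots,p_k\in\eta_Q\\ \text{distinct}}}
f\bigl(p_1,\dots,p_k,\eta_Q\setminus\{p_1,\dots,p_k\}\bigr)
=\int_{Q^k}\E f(p_1,\dots,p_k,\eta_Q)\dd p_1\cdots\dd p_k.
\]

\paragraph{Poincar\'e inequality \cite[Chapter~18]{LP17}.}
If $f(\eta_Q)$ is square-integrable, then
\[
\Var f(\eta_Q)\le\int_Q\E\bigl|f(\eta_Q\cup\{u\})-f(\eta_Q)\bigr|^2\dd u.
\]

\end{document}
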